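\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,mathrsfs,yhmath,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\Dc}{\wideparen{\mathcal D}}
\newcommand{\DD}{\mathbb D}
\newcommand{\bB}{\mathbf B}
\newcommand{\B}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\K}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\T}{\mathcal T}
\newcommand{\V}{\mathcal V}
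\newcommand{\W}{\mathcal W}
\newcommand{\rH}{\mathrm H}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\hot}{\widehat\otimes}

\begin{document}
\title{Tensor products of holonomic $\Dc$-modules on rigid analytic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
Bode showed that holonomic $\Dc$-modules are stable under five of the six operations, leaving open the tensor product. We show that stability under tensor products fails, and we find exactly the coefficients for which it holds: exterior product with a locally bounded $\cC$-complex preserves holonomicity if and only if the complex is constructible out of integrable connections with quasi-unipotent local monodromy. This holds in every dimension and over every complete nonarchimedean field of mixed characteristic.
\end{abstract}
\tableofcontents

\section{Introduction}
This paper concerns the operation which is missing from Bode's formalism of holonomic $\Dc$-modules \cite{Hol}, the tensor product.

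On a smooth complex algebraic variety, tensor products of holonomic complexes are holonomic. Caro--Tsuzuki \cite{CT} proved the same for overholonomic arithmetic $\mathscr D$-modules with Frobenius structure.

Now let $K$ be a complete nonarchimedean field of mixed characteristic $(0,p)$, and let $\Dc_X$ be the sheaf of Ardakov--Wadsley \cite{AW} on a smooth rigid analytic $K$-variety $X$. The holonomic complexes of \cite{Hol} form the largest class of $\cC$-complexes that is preserved by duality, smooth inverse images and local cohomology along divisors. The main theorem of that paper, \cite[Theorem 5.10]{Hol}, states that this class is also preserved by both inverse images along any morphism and by both direct images along projective morphisms. Stability under tensor products is left there as an open problem.

We solve this problem and determine how much of the sixth operation survives. Let $\bB=\Sp K\langle t\rangle$, $\bB^*=\bB\setminus\{0\}$ and $\theta=t\partial_t$. For $g\in K[t^{-1}]$, let $\cL_g=\cO e$ be the connection with $\theta e=ge$.

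\begin{defn}\label{defqu}\leavevmode
\begin{enumerate}[(i)]
\item An integrable connection on $\bB^*$ is \textbf{quasi-unipotent} if, on some smaller punctured disc, it is a successive extension of connections $\cL_\lambda$ with $\lambda\in\Q$.
\item Let $j:U\to X$ be the complement of a divisor. An integrable connection $\E$ on $U$ is \textbf{quasi-unipotent} if $\gamma^*\E$ is so for every finite extension $K'/K$ and every $\gamma:\bB_{K'}\to X$ with $\gamma(\bB^*_{K'})\subseteq U$.
\item A complex on $X$ is \textbf{quasi-unipotent} if, locally on $X$, it lies in the triangulated category generated by the objects $g_+j_*\E$, where $g:X'\to X$ is projective, $X'$ is smooth, and $\E$ is a quasi-unipotent connection on the complement of a divisor in $X'$.
\end{enumerate}
\end{defn}

All complexes in this paper are locally bounded.

\begin{thm}[{Theorem \ref{main}}]\label{intromain}
Let $\N$ be a $\cC$-complex on a smooth rigid analytic $K$-variety $X$. The following are equivalent.
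\begin{enumerate}[(i)]
\item $\N\boxtimes\M$ is holonomic for every smooth $Y$ and every holonomic $\M$ on $Y$.
\item $f^!\N\,\widetilde\otimes^{\mathbb L}_{\cO_Y}\M$ is holonomic for every morphism $f:Y\to X$ of smooth varieties and every holonomic $\M$ on $Y$.
\item $\N$ is quasi-unipotent.
\end{enumerate}
Moreover, quasi-unipotent complexes are holonomic, and they are stable under $\DD$, $f^!$, $f^+$, tensor products, and $f_+\cong f_!$ for projective $f$.
\end{thm}

So tensor product with a quasi-unipotent complex can be added to the operations in \cite[Theorem 5.10]{Hol}, and no larger class of coefficients that is stable under inverse images can be allowed. We do not assume that $\N$ is constructible, or that it comes from a module over differential operators of finite order. The restriction on the coefficients is already visible on the disc.

\begin{thm}[{Corollary \ref{counter}}]
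For every $K$ there are two holonomic $\Dc_\bB$-modules whose tensor product is not even $0$-holonomic.
\end{thm}

The closest earlier results are the following. Bitoun--Bode \cite{BB} discovered that $j_*\cL_\lambda$ is coadmissible only when $\lambda$ has positive type, and this is the source of all our obstructions. Sarrazola-Alzate \cite{SA} used it to construct two $0$-holonomic modules whose exterior product is not $0$-holonomic. These modules are not holonomic, and he notes that the holonomic case remains open. He also uses the K\"unneth formula to handle exterior products with projective direct images of $\cO$, as we do in Proposition \ref{multstable}. Bode--Wiersig \cite{BW} proved, over discretely valued fields with perfect residue field, that Gauss--Manin connections have holonomic direct images. They pass to a Kummer cover and filter a logarithmic connection with nilpotent residues, and Corollary \ref{sufficient} ends with their argument. The curve criterion which precedes it is an analogue of Shiho's criterion for overconvergent isocrystals \cite{Shiho}.

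Most of the work is in the implication (i)$\Rightarrow$(iii). We first use $\DD\N\otimes\N$ to show that $\N$ is $\cO$-coherent over a dense open subset of the special fibre. We then obtain an equation for the singular locus from the determinant of a partial Fourier transform. Finally, we apply this constructibility on a surface to reduce the local monodromy to rank one, where it can be tested against explicit holonomic modules.

The paper is organised as follows. Section 2 contains preliminaries and the formal properties of condition (i). In section 3 we prove (iii)$\Rightarrow$(i). Section 4 constructs the test modules. Sections 5 and 6 treat constructibility and local monodromy. Section 7 gives examples and a question.

\subsection*{Conventions and notation}
We keep the conventions of \cite{Hol}. Thus $R$ is the ring of integers of $K$ and $\pi$ is a pseudo-uniformizer. We normalise the valuation by $v(p)=1$ and put $\omega=|p|^{1/(p-1)}$. Points are classical unless stated otherwise. We write $\otimes$ for $\widetilde\otimes^{\mathbb L}_\cO$, and $f^*$ for the shift of $f^!$ which is monoidal. The \textbf{fibres} of a complex are its inverse images to points. A \textbf{connection} is a vector bundle with integrable connection, and a $\cC$-complex is \textbf{lisse} if its cohomology modules are connections. The letter $j$ denotes the inclusion of the complement of a subvariety defined locally by one equation, so that $j_+\E=j_*\E$ for a connection $\E$. We write $\bB_\epsilon$ and $\bB^*_\epsilon$ for the closed disc and the punctured closed disc of radius $\epsilon$.

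\section{$\cC$-complexes and multipliers}
\subsection{Tensor products of $\cC$-complexes}
We use the framework of \cite{6Op}, as summarised in \cite[section 2]{Hol}. Let $X=\Sp A$ have local coordinates, and write $D=\Dc_X(X)=\varprojlim D_n$. For a coadmissible module $\M$ we put $M=\M(X)$, and we call $M_n=D_n\otimes_DM$ its \textbf{level $n$} part. The functor $M\mapsto M_n$ is exact, and $M\to M_n$ has dense image. If $h:W\to X$ is a smooth morphism of affinoids, then $h^*\M$ has sections $\cO(W)\hot_AM$. Duality is computed level by level, and locally the $D_n$ are Auslander regular \cite[Theorem 1.1]{Aus}.

For $\cC$-complexes $\M,\N$ on any smooth $X$ there are natural isomorphisms
\begin{equation}\label{homtensor}
\Hom(\M,\N)\cong\Hom(\cO,\DD\M\otimes\N)\cong\rH^0_{\mathrm{dR}}(X,\DD\M\otimes\N),
\end{equation}
compatible with restriction to open subspaces. They are proved in \cite{Aus}; see the proof of \cite[Theorem 3.12]{Hol}.

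\begin{lem}\label{tensorfacts}
Let $\M,\N$ be $\cC$-complexes.
\begin{enumerate}[(i)]
\item $\rH^k(\M\boxtimes\N)\cong\bigoplus_{a+b=k}\rH^a(\M)\boxtimes\rH^b(\N)$.
\item $\DD(\M\boxtimes\N)\cong\DD\M\boxtimes\DD\N$.
\item On $X=\Sp A$, we have $\mathrm R\Gamma(\M)\widetilde\otimes^{\mathbb L}_A\mathrm R\Gamma(\N)\cong\mathrm R\Gamma(\M\otimes\N)$. If $\M,\N$ are modules, this is represented by a finite complex of direct summands of finite powers of $M\hot_KN$.
\item If $\V$ is a connection, then $\V\otimes\M$ is a $\cC$-complex with dual $\V^\vee\otimes\DD\M$. If $X$ is affinoid, $\M$ is a module and the action on $V$ extends to $D_n$, then $(V\otimes_AM)_n=V\otimes_AM_n$.
\end{enumerate}
\end{lem}
\begin{proof}
By \cite[Lemma 3.5]{Hol} and its proof, $\boxtimes$ is exact on coadmissible modules, is given by $\hot_K$ on sections, and commutes with passage to level $n$. So the K\"unneth map, defined by products of cocycles, is an isomorphism. The natural map in (ii) can be tested at level $n$. There both complexes are locally perfect, and the claim is clear for free modules.

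For (iii) we may assume that $\M,\N$ are modules. The projection formula for the diagonal $\Delta$ (see the proof of \cite[Proposition 3.2]{Hol}) gives $\Delta_*(\M\otimes\N)\cong\Delta_*\cO\otimes(\M\boxtimes\N)$. Now take a finite resolution of $A$ by finitely generated projective $A\hot_KA$-modules.

In (iv), the action on $V$ extends to $D_n$ for all large $n$. Whenever it does, $P\otimes v\mapsto P(v\otimes1)$ is an isomorphism $D_n\otimes_AV\to V\otimes_AD_n$, as the order filtration shows before completion. Applying this to finite presentations gives coadmissibility and the formula at level $n$. By \eqref{homtensor} and the adjunction between $\V\otimes-$ and $\V^\vee\otimes-$, both $\DD(\V\otimes\M)$ and $\V^\vee\otimes\DD\M$ corepresent $\cP\mapsto\Hom(\cO,\V\otimes\M\otimes\cP)$.
\end{proof}

\begin{lem}\label{jstar}
Let $X=\Sp A$, let $U=\{f\neq0\}$, and let $\E$ be a connection on $U$. Then $j_*\E$ is coadmissible if and only if the Fr\'echet $D$-module $\E(U)$ is. In this case $j_*\E$ commutes with smooth inverse images, and $j_*\E'$ is coadmissible for every subquotient $\E'$ of $\E$.
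\end{lem}
\begin{proof}
The space $\E(U)$ is the limit of the Banach spaces $\E(\{|f|\geq|\pi|^k\})$ and has dense image in each. Hence $\cO(W)\hot_A\E(U)$ is the space of sections of the pullback of $\E$ to $W\times_XU$, for every affinoid $W\to X$. This proves the first two claims. Since $U$ is quasi-Stein, $\E'(U)$ is a quotient of closed submodules of $\E(U)$, and so is coadmissible by \cite[Lemma 3.6]{ST}.
\end{proof}

\subsection{Multipliers}
\begin{defn}
A $\cC$-complex $\N$ is a \textbf{multiplier} if $\N\boxtimes\M$ is holonomic for every holonomic $\M$.
\end{defn}

We call a class of $\cC$-complexes, on all smooth varieties, \textbf{closed} if it is stable under shifts, cones, direct summands and projective direct images, and membership is local for admissible coverings. The holonomic complexes form a closed class.

Let $\mathscr Q$ be the smallest closed class containing all connections. If $\V$ is a connection on $X$, then $j_+j^!\V\in\mathscr Q$. Indeed, resolution of singularities \cite{Temkin} reduces this to a strict normal crossings (snc) divisor, as in \cite[Corollary 4.13]{Hol}. There $j_+j^!\V$ is a successive extension of direct images of the restrictions of $\V$ to the closed strata.

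\begin{prop}\label{multstable}
Multipliers are holonomic and form a closed class containing $\mathscr Q$. They are stable under $\DD$, $f^!$, $f^+$, $\otimes$ and $j_+j^!$.
\end{prop}
\begin{proof}
Taking $\M=K$ shows that multipliers are holonomic. Exterior products commute with projective direct images and with $f^!$ by \cite[Propositions 3.9, 3.11]{Hol}, and with $\DD$ by Lemma \ref{tensorfacts}. So \cite[Theorem 5.10]{Hol} shows that the class is closed and stable under $\DD$, $f^!$ and $f^+$. It is stable under $\boxtimes$ by associativity, and hence under $\otimes$.

For $j_+j^!$, we work locally and use Kashiwara's equivalence for the graph of an equation to assume that the divisor $i:Z\to X$ is smooth. Then $j_+j^!\N$ is the cone of $i_+i^!\N\to\N$.

Finally, tensoring with a connection commutes with inverse images and with $j_+j^!$. By Lemma \ref{tensorfacts}(iv) and induction on $n$, it preserves $n$-holonomicity. Since $\V\boxtimes\M=p_1^*\V\otimes p_2^*\M$, connections are multipliers.
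\end{proof}

A variety over a finite extension $K'/K$ is also a $K$-variety, with the same holonomic complexes, and $X\times_{K'}Y$ is open and closed in $X\times_KY$. Hence multipliers remain multipliers after a finite extension of $K$.

\subsection{Connections on annuli}
Let $\E$ be a connection of rank $N$ on an annulus. Let $s_1(\rho)\geq\dots\geq s_N(\rho)\geq\omega$ be $\rho$ times the spectral radii of $\partial_t$ on the Jordan--H\"older factors of $\E$ at the Gauss point of radius $\rho$, counted with multiplicity. The generic radius of convergence is then $\omega\rho/s_1(\rho)$. The \textbf{Robba condition} is $s_1=\omega$; it holds for $\cL_\lambda$ if $\lambda\in\Z_p$. We recall two facts.
\begin{enumerate}[(a)]
\item The functions $\log s_1$ and $\sum_i\log s_i$ of $\log\rho$ are continuous, convex and piecewise affine, with slopes in $\frac1{N!}\Z$ \cite[Theorem 11.3.2]{Ked}.
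\item (Christol--Dwork, \cite[sections 6.2, 6.5]{Ked}.) Suppose that $\sum_{i\leq N}a_i\partial_t^i$ annihilates a cyclic vector. All $s_i(\rho)$ exceed $1$ if and only if $|a_i|_\rho\rho^{-i}<|a_0|_\rho$ for all $i\geq1$, and then $\prod s_i(\rho)=\rho^N|a_0/a_N|_\rho$. If $|\mu|>1$ differs from all $s_i(\rho)$, then tensoring with $\cL_\mu$ replaces $s_i(\rho)$ by $\max(s_i(\rho),|\mu|)$.
\end{enumerate}

Quasi-unipotent connections on $\bB^*$ are stable under subquotients. They are also stable under inverse and direct images along $t\mapsto t^m$ and along finite field extensions. So quasi-unipotence can be checked after such a pullback.

\section{Quasi-unipotent complexes}
We recall what we need about $p$-adic exponents. Let $\E$ satisfy the Robba condition on a closed annulus over a complete field. Choose a basis $e_1,\dots,e_N$, and let $G_l$ be the matrix of $\partial_t^l$. The Dwork--Robba bound \cite{DR} gives, for $l\geq 1$,
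\begin{equation}\label{dworkrobba}
|t^lG_l/l!|_\rho\leq C_N\,l^{N-1}\max_{i<N}|t^iG_i|_\rho,
\end{equation}
with $C_N$ depending only on $N$ and $|p|$. Therefore a $p$-power root of unity $\zeta$ acts by $\zeta^*=\sum_l(\zeta-1)^lt^l\partial_t^l/l!$, and the projectors
\[
\Pi_{m,a}=p^{-m}\sum_{\zeta^{p^m}=1}\zeta^{-a}\zeta^*\qquad(a\in\Z_p)
\]
have norm at most $p^{O(m)}$. For $\mathbf a\in\Z_p^N$, let $S_{m,\mathbf a}$ be the matrix whose columns are the $\Pi_{m,a_i}e_i$. If the constant term of $\det S_{m,\mathbf a}$ has absolute value at least $1$ for all $m$, then $\mathbf a$ is an exponent of $\E$ in the sense of \cite[Definition 13.5.2]{Ked}.

We use the following case of the theorem of Christol--Mebkhout; see \cite[13.4.5, 13.5.5, 13.5.6, 13.6.1]{Ked} and \cite[section 1.2]{KedFam}.
\begin{itemize}
\item[(CM)] Suppose that a connection on an open annulus satisfies the Robba condition and has a rational exponent on one closed subannulus of positive width. Then all its exponents on all such subannuli are rational, and it has a basis on which $\theta$ acts by a constant matrix with eigenvalues in $\Z_{(p)}\cap[0,1)$.
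\end{itemize}
The next lemma is a relative form of (CM), in the spirit of \cite{KedFam} and \cite{Shiho}.

\begin{lem}\label{relfuchs}
Let $Y$ be smooth and connected, and let $\E$ be a connection on $Y\times\{0<|t|<\epsilon\}$. Suppose that for every $y\in Y$, the fibre $\E_y$ is quasi-unipotent and satisfies the Robba condition at all $\rho<\epsilon$. Then $\E$ is a successive extension of connections $\W\boxtimes\cL_\lambda$ with $\lambda\in\Q$.
\end{lem}
\begin{proof}
First let $Y$ be affinoid, let $\eta$ be a point of its Shilov boundary, and let $I$ be a closed subannulus of positive width. The bundle $\E_\eta$ is free on $I$. Approximating a basis, we see that $\E$ is free on $Y_\eta\times I$ for a small formal open $Y_\eta\subseteq Y$ with Shilov boundary $\{\eta\}$. The bound \eqref{dworkrobba} holds uniformly at the classical points of $Y_\eta$, hence on $Y_\eta\times I$. So $\E_\eta$ satisfies the Robba condition on $I$, and the $S_{m,\mathbf a}$ are defined on $Y_\eta\times I$.

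Fix $y\in Y_\eta$. We have $\Pi_{m,a}=\sum_{b=0}^{p-1}\Pi_{m+1,a+bp^m}$. By multilinearity, we can choose the digits of $\mathbf a$ successively so that the constant term of each $\det S_{m,\mathbf a}$ has absolute value at least $1$ at $y$. The same then holds at $\eta$. Thus $\mathbf a$ is an exponent of both $\E_y$ and $\E_\eta$, and it is rational by (CM) for $\E_y$. As $I$ was arbitrary, (CM) applies to $\E_\eta$.

Let $\Lambda\subset\Z_{(p)}\cap[0,1)$ be the finite set of eigenvalues obtained from all $\eta$. Put $E=\E(Y\times I)$, which is a closed subspace of $\bigoplus_\eta E_\eta$, where $E_\eta=\E_\eta(I)$. Let $W$ and $W_\eta$ be the kernels of $\prod_{\lambda\in\Lambda}(\theta-\lambda)^N$ on $E$ and $E_\eta$. Then $E_\eta$ is the completed direct sum of the $t^nW_\eta$, $n\in\Z$. The operator $\zeta^*$ acts on the generalised eigenspace of $\theta$ for $n+\lambda$ by $\zeta^{n+\lambda}$. Hence $\sum_{\lambda\in\Lambda}\Pi_{m,\lambda}$ converges pointwise, as $m\to\infty$, to the projection $\Pi$ onto $W_\eta$.

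Since $E$ is closed, it is preserved by the $\Pi_{m,\lambda}$ and by $\Pi$. The expansion $e=\sum_nt^n\Pi(t^{-n}e)$ shows that $E=W\hot_K\cO(I)$. In particular $W\cong E/(t-t_0)E$ for $t_0\in I(K)$. So $W$ is finite projective over $\cO(Y)$, and its formation is compatible with enlarging $I$ and shrinking $Y$. For general $Y$, these modules glue to a connection on $Y$ with a horizontal endomorphism $\theta$ having rational eigenvalues. It remains to filter its generalised eigenspaces by the kernels of the powers of $\theta-\lambda$.
\end{proof}

\begin{prop}\label{curvecrit}
Let $X$ be an affinoid with local coordinates $t_1,\dots,t_d$, and let $\E$ be a quasi-unipotent connection on $\{t_1\cdots t_r\neq0\}$. There are $m\geq1$ and a finite affinoid covering $(X_\alpha)$ of $X$ such that the pullback of $\E$ to each Kummer cover $X'_\alpha=X_\alpha[t_1^{1/m},\dots,t_r^{1/m}]$ is a successive extension of connections which extend to $X'_\alpha$.
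\end{prop}
\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. The induction hypothesis applies on $\{|t_r|\geq\epsilon\}$ for every $\epsilon$, so only a neighbourhood of $\{t_r=0\}$ matters. By Kiehl's theorem \cite[Theorem 1.18]{Kiehl} we may assume, after rescaling, that $X=Y\times\bB$, where $t=t_r$ and the other coordinates come from $Y$. Put $Y'=\{t_1\cdots t_{r-1}\neq0\}\subseteq Y$.

Apply the induction hypothesis on $Y\times\{|t|=1\}$. The operator $\partial_t$ is bounded on each of the finitely many resulting connections on affinoids. Hence there is $C\geq1$ with $s_1(\E_y,1)\leq C$ for all $y\in Y'$. The function $s_1(\E_y,\rho)$ is constant for small $\rho$, so by convexity it is at most $C$ for all $\rho\leq1$. Thus every $\cL_\lambda$ occurring in some $\E_y$ has $|\lambda|\leq C$.

After pulling back along $t\mapsto t^{p^a}$ and adjusting $C$, all these $\lambda$ lie in $\Z_p$. Now $s_1(\E_y,\rho)=\omega$ for small $\rho$. Every positive slope of $\log s_1$ is at least $1/N!$, so this equality holds for all $\rho\leq(\omega/C)^{N!}$, a bound independent of $y$. Lemma \ref{relfuchs} therefore applies over the components of $Y'$. The connections $\W$ which it produces are subquotients of $\E|_{t=t_0}$, so they are quasi-unipotent. We apply the induction hypothesis to them, and clear the denominators of the $\lambda$.
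\end{proof}

\begin{cor}\label{sufficient}
Every quasi-unipotent complex lies in $\mathscr Q$, and hence is a multiplier.
\end{cor}
\begin{proof}
It suffices to treat $j_*\E$. By resolution we may assume that the divisor is snc, and locally we are then in the situation of Proposition \ref{curvecrit}; see \cite[section 9.2]{ABW}. Let $h:X'_\alpha\to X_\alpha$ be the Kummer cover. The module $j_*h^*\E$ is a successive extension of modules $j_+j^!\V$, so it lies in $\mathscr Q$. The morphism $h$ is finite, hence projective, and the trace makes $j_*\E|_{X_\alpha}$ a direct summand of $j_*h_*h^*\E=h_+j_*h^*\E$.
\end{proof}

\section{Holonomic modules of rank one}
An element $\ell\in K$ has \textbf{type zero} if $\limsup_{m\to+\infty}v(\ell-m)/m=\infty$. Such elements lie in $\Z_p\setminus\Q$. An example is $\sum p^{k_i}$ for rapidly increasing $k_i$. We call $\mu\in K$ \textbf{Diophantine} if for each $n\geq1$ there is $C_n$ with
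\begin{equation}\label{dioph}
v(n\mu-m)\leq C_n(1+|m|_\infty)\qquad\text{for all }m\in\Z .
\end{equation}
Thus an irrational $\mu$ is Diophantine unless one of its nonzero integer multiples has type zero.

\begin{lem}[{\cite[Theorem 5.2]{BB}}]\label{typezero}
If $\ell$ has type zero, then $j_*\cL_\ell$ is not coadmissible on $\bB$.
\end{lem}
\begin{proof}
We include an argument valid for every $K$. If $\cL_\ell(\bB^*)$ were coadmissible, its dense submodule $De$ would be closed. By the open mapping theorem there would be $C$ and $P_n\in D$ with $P_ne=t^{-n}e$ and $\|P_n\|_{D_1}\leq C^n$ for $n\geq1$. The coefficient of $t^{-n}e$ in $Pe$ has absolute value at most $\|P\|_{D_1}|\ell(\ell-1)\cdots(\ell-n+1)|$. So $|\ell-n+1|\geq C^{-n}$, a contradiction.
\end{proof}

The generation argument in the next proof is also that of \cite{BB}.

\begin{lem}\label{model}
Let $g\in K[t^{-1}]$ be nonconstant or a Diophantine constant. Let $f=x_1^{a_1}\cdots x_r^{a_r}$ on $\mathbb A^{r,\mathrm{an}}$, with all $a_i>0$. Then $\K_g=j_*f^*\cL_g$ is coadmissible and $\DD\K_g\cong\K_{-g}$.
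\end{lem}
\begin{proof}
Fix a polydisc. We claim that there are operators $P_n,Q_n$ with
\[
P_ne=f^{-n}e,\qquad Q_nf^ne=e,
\]
whose norms at each level grow at most exponentially in $n$.

Suppose that $g=\sum_{i\leq k}c_it^{-i}$ with $k\geq1$ and $c_k\neq0$. With $\vartheta=a_1^{-1}x_1\partial_1$, we have for all $l\in\Z$
\[
f^{l-1}e=c_k^{-1}\Big(f^{k-1}(\vartheta-l)-\sum_{i<k}c_if^{k-1-i}\Big)f^le .
\]
These operators are bounded uniformly in $l$, and we compose $n$ of them.

Suppose that $g=\mu$ is Diophantine. Then $\prod_i\partial_i^{na_i}$ sends $f^le$ to $f^{l-n}e$ times $\prod_i\prod_{0\leq b<na_i}(a_i\mu+a_il-b)$. If $m_0$ is closest to $\nu\in K$ among $k$ consecutive integers $m$, then $|\nu-m|\geq|m-m_0|$, so $\prod_m|\nu-m|\geq|\nu-m_0|\,|(k-1)!|$. For $l\in\{0,n\}$, \eqref{dioph} now bounds the scalar below by $c^n$ with $c>0$. This proves the claim.

Every section of $\K_g$ on the polydisc has the form $\sum b_nf^{-n}e$, with $b_n$ analytic and $|b_n|C^n\to0$ for all $C$. It equals $(\sum b_nP_n)e$. So the module of sections is a quotient of $D$ by a closed ideal, and $\K_g$ is coadmissible by Lemma \ref{jstar}.

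Next let $\cS$ be coadmissible and supported on $Z=\{f=0\}$. For every $c\in K^\times$ we have $S=\cS(\{|f|\leq|c|\})$, so the sequence $(f/c)^ns$ is bounded for each $s\in S$. If $s$ is the image of $e$ under a morphism $\K_g\to\cS$, it follows that $s=Q_nf^ns\to0$. Hence
\begin{equation}\label{noquot}
\Hom(\K_{\pm g},\cS)=0 .
\end{equation}

Off $Z$, the dual of $\K_g$ is $f^*\cL_{-g}$. Adjunction gives a morphism $\alpha:\DD\K_g\to\K_{-g}$, and $\rH^0(\alpha)$ is surjective by \eqref{noquot}. If $\DD\K_g$ has cohomology in a negative degree, let $i$ be the lowest such degree and put $\cS=\rH^i(\DD\K_g)$. Otherwise put $i=0$ and $\cS=\ker\rH^0(\alpha)$. In both cases $\cS$ is supported on $Z$, and after side-changing it is a submodule of $\mathcal Ext^{r+i}(\K_g,\Dc)$. By the Auslander condition at each level, $(\DD\cS)[i]$ lies in degrees $\geq0$. So the dual $\K_g\to(\DD\cS)[i]$ of the natural map $\cS[-i]\to\DD\K_g$ vanishes by \eqref{noquot}, and $\cS=0$.

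Thus $\alpha$ induces $\tau^{\leq0}\DD\K_g\cong\K_{-g}$, so $\alpha$ splits. The dual of the complementary summand is a summand of $\K_g$ supported on $Z$, hence zero.
\end{proof}

\begin{thm}\label{tests}
If $g\in K[t^{-1}]$ is nonconstant or a Diophantine constant, then $j_*\cL_g$ is holonomic.
\end{thm}
\begin{proof}
Let $\mathscr K$ be the smallest closed class containing $\mathscr Q$ and all smooth inverse images of the modules $\K_{\pm g}$, for all monomials. Duality commutes with projective direct images and, up to shift, with smooth inverse images \cite[Theorem 3.12, Proposition 3.13]{Hol}. So $\mathscr K$ is stable under $\DD$ by Lemma \ref{model}.

We claim that $j_*f^*\cL_{\pm g}\in\mathscr K$ for every function $f$ on a smooth variety and every divisor containing $\{f=0\}$. After resolving and localising, the divisor is $\{x_1\cdots x_ry_1\cdots y_s=0\}$ in local coordinates, and $f=ux_1^{a_1}\cdots x_r^{a_r}$ with $u$ a unit and all $a_i>0$. We use induction on $r$. For $r=0$ the module has the form $j_+j^!\V$. For $r>0$, we may pass to the finite \'etale cover which extracts $u^{1/a_1}$, by the trace argument. Near $\{x_1=0\}$ we can then replace $x_1$ by $u^{1/a_1}x_1$, and on $\{|x_1|\geq\epsilon\}$ the induction hypothesis applies. So we may assume that $u=1$.

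By Lemma \ref{jstar}, our module is then a smooth inverse image of $\K_{\pm g}\boxtimes(j_*\cO)^{\boxtimes s}$. Each factor $j_*\cO$ is an extension of the delta module at the origin by $\cO$. So the module is a successive extension of direct images of generators of $\mathscr K$ from intersections of the divisors $\{y_i=0\}$. This proves the claim.

Now consider the $\cC$-complexes $\M$ such that $j_+j^!h^!\M\in\mathscr K$ for all smooth $h$ and all $j$, including the identity. They are $0$-holonomic, and they form a closed class by base change, as in the proof of \cite[Proposition 4.11]{Hol}. By the claim and Lemma \ref{jstar}, this class contains the generators of $\mathscr K$. Hence $\mathscr K$ is stable under $\DD$, smooth inverse images and $j_+j^!$. By induction on $n$, all its members are $n$-holonomic.
\end{proof}

\begin{cor}\label{counter}
Let $\ell$ have type zero. The $\Dc_\bB$-modules $j_*\cL_{\ell+1/t}$ and $j_*\cL_{-1/t}$ are holonomic, and their tensor product is not $0$-holonomic.
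\end{cor}
\begin{proof}
Applying $j_+j^!$ to the tensor product gives $j_*\cL_\ell$. Now use Theorem \ref{tests} and Lemma \ref{typezero}.
\end{proof}

The following lemma will let us detect every irrational exponent.

\begin{lem}\label{complement}
If $\lambda$ is Diophantine, there is a Diophantine $\mu$ such that $\lambda+\mu$ has type zero.
\end{lem}
\begin{proof}
In this proof $|m|$ is the archimedean absolute value. Let $C_n\geq1$ be constants as in \eqref{dioph} for $\lambda$. We construct integers $1=N_1<N_2<\cdots$ and $M_1,M_2,\dots$ such that $\alpha_i=N_i-\lambda$ satisfies
\begin{equation}\label{stage}
v(n\alpha_i-m)\leq10C_n|m|\qquad(n\leq i,\ |m|\geq M_n).
\end{equation}
For fixed $n$ and $i$, \eqref{dioph} gives $v(n\alpha_i-m)\leq2C_n|m|$ for all but finitely many $m$. This provides $M_i$ once $N_i$ is known. It also shows that, for large $k$,
\begin{equation}\label{large}
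v(n\alpha_i-m)\geq k\ \Longrightarrow\ v(n\alpha_i-m)\leq2C_n|m|\qquad(n\leq i,\ m\in\Z).
\end{equation}

Consider the $i+1$ integers $T=4^bp^k$ with $0\leq b\leq i$. For $n\leq i$, call $T$ \emph{$n$-bad} if $v(n\alpha_i+nT-m)>10C_n|m|$ for some $m$ with $|m|\geq M_n$. In that case \eqref{stage} forces $v(n\alpha_i-m)=v(nT)\geq k$. So $2C_n|m|\geq k$ by \eqref{large}, and $v(n\alpha_i+nT-m)>5k$. Applying \eqref{large} to $m-nT$ gives $5|m|<|m-nT|$, whence $4|m|<nT$.

If $T<T'$ are both $n$-bad, with witnesses $m$ and $m'$, then $(nT'-m')-(nT-m)$ is a positive integer which is less than $2i4^ip^k$ and divisible by $p^{5k}$. This is impossible for large $k$. Hence some $T$ is not $n$-bad for any $n\leq i$, and we put $N_{i+1}=N_i+T$.

At each step we take $k$ larger than $iN_i$ and than the valuations of all earlier increments. Then $\ell=\lim N_i$ has type zero, and \eqref{stage} passes to the limit $\mu=\ell-\lambda$. Finally, $\mu\notin\Q$, as otherwise $\lambda=\ell-\mu$ would not be Diophantine. So $\mu$ is Diophantine.
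\end{proof}

\section{Constructibility}
In this section we show that a multiplier on the polydisc $X=\bB^d$ is lisse on a dense Zariski open subspace.

\subsection{The generic point of the special fibre}
For $F\in R[x_1,\dots,x_d]$ of Gauss norm $1$, put $X_F=\{|F|=1\}=\Sp A$ and $D_n=A\langle\pi^n\partial_1,\dots,\pi^n\partial_d\rangle$ for $n\geq1$. To \textbf{shrink} means to replace $F$ by a multiple of Gauss norm $1$. The first lemma is the generic freeness argument familiar from Caro's work on overcoherence \cite{Caro}.

\begin{lem}\label{genfree}
Let $\cH$ be a $0$-holonomic module on $X_F$, and let $n\geq1$. After shrinking, $H_n$ is a free $A$-module of finite rank.
\end{lem}
\begin{proof}
Let $\Lambda\subset H_n$ be a lattice which is finitely generated over the unit ball of $D_n$. Then $\Lambda/\pi\Lambda$ is finitely generated over the commutative ring $(R/\pi)[x,F^{-1},\xi]$, where $\xi_i$ is the class of $\pi^n\partial_i$. It is flat over $R/\pi$, hence finitely presented by \cite[I, 3.4.6]{RG}. As $R/\pi$ is a filtered union of Artinian local subrings, the module descends to a flat one over such a subring \cite[11.2.6]{EGA}. Apply generic freeness over the residue field of this subring, and lift a basis. After shrinking, $\Lambda/\pi\Lambda$ is then free over $(R/\pi)[x,F^{-1}]$, and so $H_n\cong c_0(J,A)$ for some set $J$.

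Let $x\in X_F$. By the projection formula, $H/\mathfrak m_xH$ is the top cohomology of the fibre at $x$, so it is finite-dimensional by \cite[Corollary 4.9]{Hol}. It has dense image in $c_0(J,A/\mathfrak m_x)$. Hence $J$ is finite.
\end{proof}

We denote this rank by $r_n(\cH)$. It is also defined for subquotients of $\cH$, and it is additive in exact sequences. If a $D_n$-module $E$ is finite over $A$, then it is a connection whose level $m$ part is $E$ for all $m\geq n$. The same then holds for $E^\vee$, as one sees from a dual lattice.

\begin{lem}\label{derham}
If $\cH$ is coadmissible on $X_F$, the de Rham complexes of $H$ and $H_n$ have the same cohomology. If $\E$ is a connection whose action extends to $D_n$, and $\cP$ is a $\cC$-complex which vanishes at level $n$, then $\Hom(\E,\cP)=0$.
\end{lem}
\begin{proof}
The two Koszul complexes compute $\mathrm{Tor}^D(A,H)$ and $\mathrm{Tor}^{D_n}(A,H_n)$, where $A=D/\sum\partial_iD=D_n/\sum\partial_iD_n$. These agree because $D_n$ is flat over $D$. The second claim follows from \eqref{homtensor} and Lemma \ref{tensorfacts}(iv).
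\end{proof}

\begin{prop}\label{formalgeneric}
Every multiplier $\N$ on $X$ is lisse on some $X_F$.
\end{prop}
\begin{proof}
For any multiplier $\N$, the complex $\DD\N\boxtimes\N$ is holonomic. By Lemma \ref{tensorfacts}(i) and \cite[Corollaries 4.6, 4.9]{Hol}, all the modules
\begin{equation}\label{pieces}
\rH^k\big(\rH^a(\DD\N)\otimes\rH^b(\N)\big)
\end{equation}
are therefore $0$-holonomic, as are the cohomology modules of $\N$ and $\DD\N$.

\emph{Step 1: the ranks stabilise.} Let $\cH=\rH^i(\N)$, $\cH'=\rH^{-i}(\DD\N)$ and $\cS=\rH^0(\cH'\otimes\cH)$. Given $n$, shrink so that all cohomology modules of $\N$ are finite over $A$ at all levels $m\leq n$. Let $\E_m$ be the connection $H_m$. The maps $\cH\to\E_n\to\dots\to\E_1$ have dense image, so they are surjective. Since duality is computed at level $n$, we have $H'_n\cong E_n^\vee$. Thus $\cS$ surjects onto $\E_n^\vee\otimes\E_n$.

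Put $\cG_m=\ker(\E_m\to\E_{m-1})$. The connection $\E_n^\vee\otimes\E_n$ has a filtration whose graded pieces include all $\cG_m^\vee\otimes\cG_m$, and each nonzero one of these contains $\cO$. As $r_1(\cO)=1$, there are at most $r_1(\cS)$ indices $m\leq n$ with $r_m(\cH)>r_{m-1}(\cH)$. This bound does not depend on $n$, so $r_m(\cH)$ is eventually constant.

\emph{Step 2: removing the lisse part.} Choose $n$ beyond which all these ranks are constant. After shrinking, we have exact sequences $0\to\K^i\to\rH^i(\N)\to\E^i\to0$, where $\E^i$ is the connection at level $n$. The module $\K^i$ vanishes at level $n$, and $r_m(\K^i)=0$ for all $m$. By Lemma \ref{derham}, $\Hom(\E^a,\K^b[k])=0$ for all $a,b,k$. So the triangulated categories generated by the $\E^i$ and by the $\K^i$ are semiorthogonal, and there is a triangle $\N''\to\N\to\N'\to$ with $\N''$ in the first and $\N'$ in the second. Here $\N''$ is lisse, so $\N'$ is a multiplier. We may therefore assume that $r_m(\rH^i(\N))=0$ for all $m$ and $i$, and we must show that $\N$ vanishes after shrinking.

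\emph{Step 3: vanishing.} Call a Fr\'echet $A$-module $Q$ \emph{negligible} if, for each $q\in Q$, the set of all $Gq$, with $G$ a polynomial of Gauss norm $1$, has $0$ in its closure. These polynomials act equicontinuously and are closed under multiplication. Hence negligibility passes to finite sums, to closed submodules, to targets of continuous module maps with dense image, and from $Q$ to $Q'\hot_KQ$ for any Fr\'echet space $Q'$.

If the level $m$ part of $\cH=\rH^b(\N)$ vanishes on $X_G$, then $G$ is nilpotent on $\Lambda/\pi\Lambda$ for a lattice $\Lambda\subset H_m$, so $G^k\to0$ on $H_m$. Thus $H$ is negligible. By Lemma \ref{tensorfacts}(iii), so are the sections of the modules \eqref{pieces}. A nonzero finite free $\cO(X_G)$-module is not negligible, so these modules have $r_1=0$. After shrinking, $\DD\N\otimes\N$ therefore vanishes at level $1$. Now \eqref{homtensor} and Lemma \ref{derham} give $\Hom(\N,\N)=0$.
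\end{proof}

\subsection{Supports}
\begin{lem}\label{finitesupp}
Let $\cH$ be a coadmissible module on $\bB$ which vanishes on $\{|F|=1\}$ for some monic $F\in R[t]$. Then $\cH$ is supported on finitely many classical points.
\end{lem}
\begin{proof}
Put $u=\pi^n\partial_t$, and let $\Lambda\subset H_n$ be a lattice as above. Since $F$ is nilpotent on $\Lambda/\pi\Lambda$, the module $\Lambda$ is finite over $R\langle u\rangle$. The operator $t$ acts on it as a connection for $-\pi^n\,d/du$. So $H_n$ is free over $K\langle u\rangle$. It is obtained from $H_{n+1}$ by base change along $K\langle\pi u\rangle\to K\langle u\rangle$, so its rank $V$ is independent of $n$. We may assume that $V>0$.

The dual of a finitely presented module over the coherent ring $R\langle u\rangle$ is free. Indeed, it is the kernel of a map of finite free modules. The image of this map is $R$-flat, so the reduction of the kernel is torsion-free over the polynomial ring over the residue field, and a basis lifts by Nakayama's lemma. Thus $\Lambda^{\vee\vee}$ is a free $t$-stable lattice.

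Take a basis of such a lattice at level $2n$, and let $G(\pi^{2n}\partial_t)$ be the matrix of $t$. On the lattice which this basis spans at level $n$, the operator $t$ is congruent modulo $\pi^n$ to the constant matrix $G(0)$. The characteristic polynomial $\chi_n\in R[t]$ of $G(0)$ is monic of degree $V$, and by Cayley--Hamilton
\begin{equation}\label{approx}
\pi^{-n}\chi_n(t)\text{ is power-bounded on }H_n .
\end{equation}

Let $W$ be an affinoid subdomain. If $|\chi_n|>|\pi|^n$ on $W$, then $\pi^n/\chi_n$ is topologically nilpotent in $\cO(W)$, so $\cO(W)\hot H_n=0$ by \eqref{approx}. Hence, if $\cH(W)\neq0$, then for all large $n$ some point of $W$ is within $|\pi|^{n/V}$ of a root of $\chi_n$. As $W$ is invariant under small translations, it contains a root of $\chi_n$ for all large $n$. So there are at most $V$ disjoint such $W$, and the support of $\cH$ in the Berkovich disc is finite.

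Passing to a direct summand, assume that the support is a single point $z$. Suppose that $|\chi_n(z)|>|\pi|^n$. The same inequality holds on an affinoid neighbourhood $W$ of $z$, and $H=\cH(W)$. For $h\in H$, write $h=(\chi_n/\pi^n)^k(\pi^n/\chi_n)^kh$ and let $k\to\infty$. By \eqref{approx}, $h$ maps to zero in $H_n$, which contradicts $V>0$. Thus $\chi_n(z)\to0$. All norms on a finite-dimensional $K$-vector space are equivalent, so $1,t,\dots,t^V$ are linearly dependent in the residue field of $z$. Hence $z$ is classical.
\end{proof}

Suppose that $d\geq 1$ and that a complex on $X$ vanishes on $X_F$. After an automorphism of $X$, we can write $X=Y\times\bB$ with $Y=\bB^{d-1}$, and take $F$ monic of positive degree in the last coordinate $t$. The admissible covering of $Y\times\mathbb P^1$ by $X=\{|F|\leq1\}$ and $\{|F|\geq1\}$ lets us \textbf{extend the complex by zero}. This preserves multipliers. We write $q:Y\times\mathbb P^1\to Y$ for the projection, and also for its base changes.

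\begin{prop}\label{nakayama}
On any smooth variety, a multiplier $\N$ whose fibres all vanish is zero.
\end{prop}
\begin{proof}
By Kashiwara's equivalence we may work on $\bB^d$. We use induction on $d$, the case $d=0$ being trivial. By Proposition \ref{formalgeneric}, $\N$ vanishes on some $X_F$. Extend it by zero to $Y\times\mathbb P^1$, and put $\T=\DD\N\otimes\N$. The restriction of $\T$ to $\{y\}\times\mathbb P^1$ has finite support by Lemma \ref{finitesupp}, and its fibres vanish, so it is zero. By base change \cite[Theorem 4.10]{Hol} and induction, $q_+\T=0$. Since $q^+\cO_Y$ is a shift of $\cO$, adjunction \cite[Proposition 2.8]{Hol} gives $\Hom(\N,\N)=\Hom(\cO,\T)=0$.
\end{proof}

\subsection{The singular locus}
We now express the failure of $\N$ to be lisse as the support of another multiplier. The formal part of the argument is the criterion for dualizability in a Grothendieck--Verdier category; compare \cite[section 4]{BD}.

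Let $c_\N:\cO\to\DD\N\otimes\N$ correspond to the identity under \eqref{homtensor}. By naturality, \eqref{homtensor} is then given by $g\mapsto(1\otimes g)c_\N$. Put $\T=\DD\N\otimes\N$. Let $\kappa:\cO\to\T\otimes\T$ be $c_\N\otimes c_\N$ followed by the exchange of the two factors $\N$. As $\DD^2\T=\T$, there is a unique $\mu:\DD\T\to\T$ with $\kappa=(1\otimes\mu)c_{\DD\T}$. Let $\B(\N)$ be the cone of $\mu$. This construction commutes with restriction to open subspaces, and it preserves multipliers.

\begin{prop}\label{purity}
For a multiplier $\N$ on a smooth variety, the following are equivalent:
\begin{enumerate}[(i)]
\item $\N$ is lisse;
\item $\N$ is lisse on a neighbourhood of each classical point;
\item $\B(\N)=0$.
\end{enumerate}
\end{prop}
\begin{proof}
Clearly (i) implies (ii). Assume (ii). On small polydiscs around a point, connections become trivial and de Rham classes of positive degree die. So $\N$ and $\DD\N$ become finite sums of shifts of $\cO$, and hence dualizable. By Yoneda's lemma, $c_\N$ is then the coevaluation of a duality, and therefore so is $\kappa$. Thus $(\T,\kappa)$ and $(\DD\T,c_{\DD\T})$ both corepresent $\Hom(\cO,\T\otimes-)$, and $\mu$ is an isomorphism near the point. Proposition \ref{nakayama} gives (iii).

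Assume (iii), and work on an affinoid $\Sp A$ with coordinates. Since $\mu$ is invertible, there is $\mathrm{ev}:\T\to\cO$ with $(1\otimes\mathrm{ev})\kappa=c_\N$. The left side equals $(1\otimes z)c_\N$, where $z$ is the composite
\[
\N\xrightarrow{c_\N\otimes1}\N\otimes\DD\N\otimes\N\xrightarrow{1\otimes\mathrm{ev}}\N .
\]
Hence $z=\mathrm{id}$. By Lemma \ref{tensorfacts}(iii), the same identity holds for the complexes of $A$-modules $N=\mathrm R\Gamma(\N)$ and $N'=\mathrm R\Gamma(\DD\N)$.

Resolve $N$ by a bounded above complex $P$ of direct sums of Banach modules $c_0(J,A)$, which are compact, projective and flat. Then $P$ is the filtered union of its subcomplexes $P_0$ involving only finitely many summands. So $c_\N:A\to N'\widetilde\otimes_AP$ factors through some $N'\widetilde\otimes_AP_0$, and the identity of $N$ factors through $P_0$. Thus the Fr\'echet space $H=\rH^i(N)$ is a quotient of the Banach space of $i$-cocycles of $P_0$. By the open mapping theorem, $H$ is a Banach space.

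It follows that, for large $n$, we have $H=H_n$ and the $\pi^n\partial_k$ are topologically nilpotent on $H$. They are then nilpotent on $\Lambda/\pi\Lambda$ for a finitely generated lattice $\Lambda\subset H_n$. So $H$ is finite over $A$, which proves (i).
\end{proof}

\begin{thm}\label{generic}
Every multiplier $\N$ on $\bB^d$ is lisse on a dense Zariski open subspace.
\end{thm}
\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. By Propositions \ref{formalgeneric} and \ref{purity}, $\B=\B(\N)$ vanishes on some $X_F$. Extend it by zero to $Y\times\mathbb P^1$. By induction, $q_+\B$ is lisse on a dense Zariski open $Y^\circ\subseteq Y$. Let $V$ be the sum of the ranks of its cohomology modules.

Let $y\in Y^\circ(\overline K)$. By Lemma \ref{finitesupp} and Kashiwara's equivalence, the restriction of $\B$ to $\{y\}\times\bB$ becomes, over a finite extension, a sum of shifts of delta modules. Let $m_s$ be the total number of summands at $s\in\bB(\overline K)$. By base change, $\sum m_s=V$. We claim that
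\[
p_k(y)=\sum_sm_ss^k
\]
is an analytic function on $Y^\circ$ for each $k\geq1$.

Pull $\B$ back to $Y\times\bB\times\mathbb A^1$, with last coordinate $\xi$. Tensor it with the connection $\exp(\xi t^k)$, extend by zero and apply $q_+$. This gives a multiplier $\F$ on $Y\times\mathbb A^1$. On a small disc $W$ around any point $\xi_0$, the series $\exp((\xi-\xi_0)t^k)$ converges for $|t|\leq1$. So $\F|_{Y\times W}$ is pulled back from $Y\times\{\xi_0\}$. The same then holds for $\DD\F\otimes\F$ and for its dual.

Consequently the restriction of $\B(\F)$ to $\{y\}\times\mathbb A^1$ is lisse near each point, and hence lisse by Proposition \ref{purity}. For $y\in Y^\circ$ it vanishes near $\xi=0$, where $\F$ is the pullback of $q_+\B$. So it vanishes on the whole line. By Propositions \ref{nakayama} and \ref{purity}, $\F$ is lisse on $Y^\circ\times\mathbb A^1$.

Let $\cL=\bigotimes_i\det\rH^i(\F)$ on $Y^\circ\times\mathbb A^1$. By base change, its restriction to $\{y\}\times\mathbb A^1$ is $\exp(p_k(y)\xi)$. Cover $Y^\circ$ admissibly by affinoids $Y'$ such that the line bundle $\cL$ is trivial on $Y'\times\{0\}$. By Kerz--Saito--Tamme \cite[Theorem 4]{KST}, the map from $\mathrm{Pic}(Y')$ to the pro-group $(\mathrm{Pic}(Y'\times\bB_\rho))_{\rho\to\infty}$ is an isomorphism. So $\cL$ has a generator $e_\rho$ on each $Y'\times\bB_\rho$. Write $\partial_\xi e_\rho=a_\rho e_\rho$. On each fibre, $a_\rho(y,\xi)-p_k(y)$ is the logarithmic derivative of a unit on $\bB_\rho$. Hence
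\[
|a_\rho(y,0)-p_k(y)|\leq\rho^{-1}.
\]
So $p_k$ is a uniform limit of analytic functions on $Y'$, which proves the claim.

Since $|p_k|\leq1$, the functions $p_k$ extend to $Y$ by the Riemann extension theorem \cite{Lut}. By Newton's identities, $\chi=\prod_s(t-s)^{m_s}$ lies in $\cO(Y)[t]$. All fibres of $\B$ on $(Y^\circ\times\bB)\setminus\{\chi=0\}$ vanish. By Propositions \ref{nakayama} and \ref{purity}, $\N$ is lisse there.
\end{proof}

\section{Local monodromy}
Call a connection $\E$ on $\bB^*$ \textbf{good} if $j_*\E$ is a multiplier. By Proposition \ref{multstable}, good connections are stable under tensor products, duals, finite field extensions, passage to a smaller disc, and pullback along $t\mapsto t^m$. A priori they may have essential singularities.

\subsection{Finite slope and subquotients of rank one}
The first lemma rests on a simple case of Robba's index formula, which we prove directly.

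\begin{lem}\label{slope}
If $\E\neq0$ is good, there are $c>0$ and $k\in\Q_{\geq0}$ with $s_1(\rho)=c\rho^{-k}$ for all small $\rho$.
\end{lem}
\begin{proof}
By subsection 2.3(a), it suffices to bound $s_1$ by a power of $\rho^{-1}$ for small $\rho$. After rescaling, $\E$ is defined on a larger punctured disc. Choose $N+1$ rational numbers $\mu$ with large and distinct absolute values. For each $\epsilon$, one of these absolute values differs from all $s_i(\epsilon)$. We replace $\E$ by a suitable $\E\otimes\cL_\mu$, which is good by Corollary \ref{sufficient}. Then all $s_i$ exceed $1$ at $\rho=1$ and along a sequence of radii $\epsilon\to0$.

As $|\mu|$ is large, $\partial=\partial_t$ is invertible on $\E(\{|t|=1\})$, with inverse of norm less than $|\pi|$. So $\cH=j_*\E$ vanishes at level $1$ on $\{|t|=1\}$. As in Lemma \ref{finitesupp}, $H_1$ is then finite over $K\langle\pi\partial\rangle$. By Lemma \ref{derham}, $h=\dim H/\partial H$ is finite.

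Let $O$ be the ring of functions on $\{\epsilon\leq|t|\leq1\}$, and let $E$ be the module of sections of $\E$ there. Put $z(a)=\dim O/aO$. On a slightly larger annulus, choose a section $m$ which is a cyclic vector over the fraction field. Cramer's rule gives a relation $\sum_{i\leq N}a_i\partial^im=0$, in which $a_N$ is the determinant of $m,\dots,\partial^{N-1}m$ in a basis. The submodules
\[
E'=\bigoplus_{i<N}O\partial^im,\qquad E''=\bigoplus_{i<N-1}O\partial^im\oplus Oa_N\partial^{N-1}m
\]
have codimensions $z(a_N)$ and $2z(a_N)$ in $E$. Eliminating the first $N-1$ summands of $E''$ shows that $\partial:E''\to E'$ has the same kernel and cokernel as the operator $P:b\mapsto\sum(-\partial)^i(a_ib)$ on $O$.

By subsection 2.3(b) at the two boundary radii, there is $\delta<1$ with $|Pb-a_0b|\leq\delta|a_0b|$ in the supremum norm. Using a projection $O\to a_0O$ of norm less than $\delta^{-1}$, we can write $P=(1+S)a_0$ with $\|S\|<1$. So $P$ is injective with cokernel of dimension $z(a_0)$. Hence $\partial$ is Fredholm on $E$, and its cokernel has dimension at least $z(a_0)-z(a_N)$. This cokernel is a quotient of $H/\partial H$, because $H$ is dense in $E$.

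Put $\Phi=\sum\log s_i$. Counting zeros by slopes with respect to $\log\rho$, and using subsection 2.3(b) again, we obtain
\[
\Phi'(1^+)-\Phi'(\epsilon^-)=z(a_0)-z(a_N)\leq h .
\]
By convexity, the slopes of $\Phi$ are bounded below. This gives the required bound.
\end{proof}

\begin{lem}\label{rankone}
Every rank one subquotient $\cL$ of a good connection $\E$ is isomorphic near $0$ to $\cL_\lambda$ for some $\lambda\in\Q$.
\end{lem}
\begin{proof}
Choose a generator $e_\epsilon$ of $\cL$ on $\{\epsilon\leq|t|\leq1\}$, and write $\theta e_\epsilon=g_\epsilon e_\epsilon$. For $\epsilon'<\epsilon$, the difference $g_\epsilon-g_{\epsilon'}$ has the form $\theta u/u$ for a unit $u$. So it has norm at most $1$, and its constant term lies in $\Z$. We may therefore assume that all $g_\epsilon$ have the same constant term $c_0$. For $n\geq1$, the coefficient of $t^{-n}$ in $g_\epsilon$ converges to some $c_n$ as $\epsilon\to0$, with error at most $\epsilon^n$. By Lemma \ref{slope} this coefficient is $O(\epsilon^{n-k})$, so $g=\sum c_nt^{-n}$ is a polynomial in $t^{-1}$.

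The functions $g_\epsilon-g$ have no constant term and are bounded independently of $\epsilon$. So $\exp\int(g_\epsilon-g)\,dt/t$ converges on $\{C\epsilon\leq|t|\leq C^{-1}\}$ for some fixed $C$. The lines of horizontal sections of $\cL\otimes\cL_{-g}$ on these annuli glue, and $\cL\cong\cL_g$ near $0$.

We now apply Lemmas \ref{jstar} and \ref{typezero} three times. If $g$ is nonconstant, choose $\ell$ of type zero. Then $j_*(\E\otimes\cL_{\ell-g})$ is coadmissible by Theorem \ref{tests}, whereas $\E\otimes\cL_{\ell-g}$ has the subquotient $\cL_\ell$. So $g=\lambda$ is constant. Next, for each integer $n\neq 0$, the connection $\cL_{n\lambda}$ is a subquotient of a tensor power of $\E$ or $\E^\vee$. So no $n\lambda$ has type zero, and $\lambda$ is rational or Diophantine. In the second case take $\mu$ as in Lemma \ref{complement}. Then $j_*(\E\otimes\cL_\mu)$ is coadmissible and $j_*\cL_{\lambda+\mu}$ is not, a contradiction.
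\end{proof}

\subsection{Reduction to rank one}
Constructibility allows us to spread out horizontal morphisms which are given only over a small disc of parameters.

\begin{lem}\label{spread}
Let $W_0$ be a closed disc, let $\Sigma_0\subset W_0$ be finite, and let $\cG$ be a connection on $(W_0\setminus\Sigma_0)\times\bB^*$ whose direct image $\M$ on $W_0\times\bB$ is a multiplier. Then there are a finite set $\Sigma\supseteq\Sigma_0$ and a connection $\V$ on $W_0\setminus\Sigma$ with the following property.

For every affinoid $W\subseteq W_0\setminus\Sigma$ there are $\epsilon>0$ and a horizontal morphism $\varphi:\cG\to\V\boxtimes\cO$ on $W\times\bB^*_\epsilon$ such that, for every disc $B\subseteq W$ and every $\epsilon'\leq\epsilon$, each horizontal morphism $\psi:\cG\to\cO$ on $B\times\bB^*_{\epsilon'}$ equals $(\beta\boxtimes1)\varphi$ for some horizontal $\beta:\V|_B\to\cO$.
\end{lem}
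\begin{proof}
Let $i$ be the inclusion of $W_0\times\{0\}$. By Theorem \ref{generic}, $i^+\M$ is lisse off a finite set $\Sigma\supseteq\Sigma_0$. Put $\V=\rH^0(i^+\M)$. The unit of the adjunction \cite[Proposition 2.8]{Hol} gives $\varphi_0:\M\to i_+\V$. On any open subspace, every morphism $\M\to i_+\cO$ has the form $i_+(\beta)\varphi_0$.

The localisation triangle identifies the sections of $i_+\V$ on $W\times\bB$ with the polar parts $\sum_{n<0}v_nt^n$ of sections of $\V\boxtimes\cO$ on $W\times\bB^*$. Let $\mathrm{Res}$ denote the coefficient $v_{-1}$. For $m\in G=\cG(W\times\bB^*)$, put
\[
\varphi(m)=\sum_{n\in\Z}\mathrm{Res}\,\varphi_0(t^{-n-1}m)\,t^n .
\]
The polar part of $t^{-n}\varphi(m)$ is $\varphi_0(t^{-n}m)$ for every $n$. This characterises $\varphi$, and shows that it is $\cO(W)[t^{\pm1}]$-linear and commutes with the derivations. The continuous map $\mathrm{Res}\,\varphi_0:G\to\V(W)$ is bounded for the norm on $W\times\{\epsilon_0\leq|t|\leq1\}$, for some $\epsilon_0$. So for $\epsilon<\epsilon_0$ the series $\varphi(m)$ converges on $W\times\bB^*_\epsilon$ and depends continuously on $m$. Hence $\varphi$ is $\cO(W\times\bB^*)$-linear, and it induces a horizontal morphism on $W\times\bB_\epsilon^*$.

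Given $\psi$, its polar part is a morphism $\M\to i_+\cO$ on $B\times\bB_{\epsilon'}$, and so equals $i_+(\beta)\varphi_0$ for some $\beta$. Then $\psi-(\beta\boxtimes1)\varphi$ maps $G$ to functions without polar part. As $t$ is invertible on $G$, this difference is zero.
\end{proof}

\begin{thm}\label{monodromy}
Every good connection $\E$ is quasi-unipotent.
\end{thm}
\begin{proof}
We are free to shrink the disc, to extend $K$ finitely, and to pull back along $t\mapsto t^m$. We first use these operations to make the length of $\E$ maximal. Its Jordan--H\"older factors then stay irreducible under all of them, and so have only scalar endomorphisms. By Lemma \ref{rankone}, applied to tensor powers of $\E$, we can also arrange that these factors have trivial determinant. By Lemma \ref{slope}, we can arrange that $s_1(\rho)=c\rho^{-k}$ for all $\rho\leq1$, with $k$ an integer. We will show that all factors have rank one, and hence are trivial.

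Consider the following family of maps, for $w\in W_0$ and small $t$:
\[
\begin{array}{lll}
\sigma(w,t)=t(1+wt^k),& W_0=\bB_b,&\text{if }k>0,\\
\sigma(w,t)=wt,& W_0=\bB,&\text{if }k=0.
\end{array}
\]
Here $b$ is a large radius. Put $\Sigma_0=\emptyset$ in the first case and $\Sigma_0=\{0\}$ in the second. By Proposition \ref{multstable}, Lemma \ref{spread} applies to $\cG=(\cO\boxtimes\E)\otimes\sigma^*\E^\vee$.

The generic radius of convergence of $\E$ is $\omega c^{-1}\rho^{k+1}$. So the Taylor series defines a horizontal isomorphism $\cO\boxtimes\E\cong\sigma^*\E$ for all small $t\neq0$ and all $w$ in a fixed disc around $0$, respectively $1$. Choose a subdisc $B$ of this disc which avoids $\Sigma$. Let $W\supseteq B$ be the connected affinoid obtained from $W_0$ by removing small open discs around the points of $\Sigma$. We regard $\varphi$ as a horizontal morphism
\[
\V^\vee\boxtimes\E\longrightarrow\sigma^*\E\qquad\text{on }W\times\bB^*_\epsilon .
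\]
The Taylor isomorphism factors through it, so it is surjective over $B$. A horizontal morphism has constant rank, so it is surjective everywhere.

Let $\E_1$ be a Jordan--H\"older factor of $\E$, of rank $r$. Each $\sigma(w,\cdot)$ is an isomorphism onto a punctured disc, so $\sigma^*\E_1$ is irreducible on every fibre $\{w\}\times\bB^*_\epsilon$. It is therefore a subquotient of $\V^\vee\boxtimes\E_2$ for some Jordan--H\"older factor $\E_2$. Every subconnection of $\V^\vee\boxtimes\E_2$ has the form $\V'\boxtimes\E_2$. Indeed, this holds on each fibre by Schur's lemma, and restriction to $t=t_0$ shows that the subspaces $\V'_w$ form a subconnection. Thus
\begin{equation}\label{split}
\sigma^*\E_1\cong\cL\boxtimes\E_2,
\end{equation}
and $\cL$ has rank one by irreducibility on a fibre. Taking determinants shows that $\cL^{\otimes r}$ is trivial. So on any closed disc or annulus in $W$, the connection $\cL$ has a generator $e$ with $\partial_we=r^{-1}(u'/u)e$ for a unit $u$.

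Suppose that $k>0$. After a finite extension of $K$, the affinoid $W$ contains a closed disc of radius $|\pi|b$, with centre $w_0$ say. There $|u'/u|\leq(|\pi|b)^{-1}$. So $\cL$ is trivial on the disc of radius $\delta b$ around $w_0$, for some $\delta>0$ which depends only on $\pi$ and the rank of $\E$. Restrict \eqref{split} to a generic point $t_\rho$ of small radius $\rho$. It shows that $\E_1$ is trivial on the disc of radius $\delta b\rho^{k+1}$ around $\sigma(w_0,t_\rho)$, which is again a generic point of radius $\rho$. This holds for all factors $\E_1$, so $\omega c^{-1}\geq\delta b$. For large $b$ this is a contradiction.

Hence $k=0$. As $\Sigma$ is finite, we can choose $W$ to contain an arbitrarily wide annulus around $0$. There $|wu'/u|\leq1$. On its middle circle $\{|w|=\delta\}$, we can thus multiply $e$ by a convergent exponential to achieve $w\partial_we=\lambda e$ with $\lambda$ constant. Let $m\neq0$ be a section of $\E_2$. By \eqref{split}, $e\otimes m$ is a section of $\sigma^*\E_1$ on which $w\partial_w$ acts by $\lambda$. In the coordinates $w$ and $s=wt$, expand it as $\sum_nw^nm_n(s)$, where the $m_n$ are sections of $\E_1$ on $\bB^*_{\delta\epsilon}$. Then $\theta m_n=(\lambda-n)m_n$. Some $m_n$ is nonzero and $\E_1$ is irreducible, so $r=1$.
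\end{proof}

\subsection{The main theorem}
\begin{thm}\label{main}
Theorem \ref{intromain} holds, and its three conditions are also equivalent to $\N\in\mathscr Q$.
\end{thm}
\begin{proof}
Conditions (i) and (ii) are equivalent by \cite[Theorem 5.10]{Hol}, since $f^*\N\otimes\M=(f,\mathrm{id})^*(\N\boxtimes\M)$ and $\N\boxtimes\M=p_1^*\N\otimes p_2^*\M$. By Corollary \ref{sufficient} and Proposition \ref{multstable}, it remains to show that a multiplier $\N$ is quasi-unipotent.

We may assume that $X$ is affinoid. Suppose that $\N$ is supported on a reduced Zariski closed subspace $Z$. We use induction on $e=\dim Z$, starting from $Z=\emptyset$. Let $h:Z\to\bB^e$ be a Noether normalization. Let $g:Z'\to Z\subseteq X$ be a projective resolution of the union of the $e$-dimensional components of $Z$ \cite{Temkin}. The complex $(hg)_+g^!\N$ is a multiplier on $\bB^e$. By Theorem \ref{generic}, there is a nonzero $f\in\cO(\bB^e)$ such that, over $\{f\neq0\}$, this complex is lisse, $h$ is \'etale, and $Z'\to Z$ is an isomorphism. Direct image along a finite \'etale map is the sheaf-theoretic direct image, so $g^!\N$ is lisse over $\{f\neq0\}$.

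Lift $f$ to $X$, and let $j$ and $j'$ be the inclusions of $\{f\neq0\}$ in $X$ and $Z'$. Kashiwara's equivalence and the localisation triangle give a distinguished triangle
\[
\mathrm R\underline\Gamma_{\{f=0\}}(\N)\to\N\to g_+j'_+j'^!g^!\N\to .
\]
The first term is a multiplier supported in dimension less than $e$, so it is quasi-unipotent. The last term is a successive extension of shifts of the $g_+j'_*\E^i$, where $\E^i=\rH^i(j'^!g^!\N)$. So it suffices to show that the connections $\E^i$ are quasi-unipotent.

Let $\gamma:\bB_{K'}\to Z'$ be as in Definition \ref{defqu}(ii). The multiplier $\gamma^*g^!\N$ is lisse on the punctured disc, with cohomology modules $\gamma^*\E^i$. Connections on the punctured disc have no de Rham cohomology in degrees $\geq2$. By \eqref{homtensor}, the complex therefore splits there as $\bigoplus_i\gamma^*\E^i[-i]$. So each $\gamma^*\E^i$ is good, and it is quasi-unipotent by Theorem \ref{monodromy}.
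\end{proof}

\section{Further examples and questions}
For the modules $j_*\cL_g$, we can now compare the two notions completely.

\begin{cor}\label{examples}
Let $g\in K[t^{-1}]$. The $\Dc_\bB$-module $j_*\cL_g$ is holonomic if and only if $g$ is nonconstant, rational or Diophantine. It is a multiplier if and only if $g\in\Q$.
\end{cor}
\begin{proof}
The conditions are sufficient by Theorem \ref{tests} and Corollary \ref{sufficient}. If $j_*\cL_\lambda$ is holonomic, then so is $j_*\cL_{n\lambda}$ for every integer $n\neq0$, by duality, pullback and localisation. So no $n\lambda$ has type zero. If $j_*\cL_g$ is a multiplier, then $\cL_{g-\lambda}$ is trivial near $0$ for some $\lambda\in\Q$ by Lemma \ref{rankone}, which forces $g-\lambda\in\Z$.
\end{proof}

The module $\M_\lambda=\Dc/\Dc(\theta-\lambda)$ satisfies $j_+j^!\M_\lambda=j_*\cL_\lambda$, and $\cC$-complexes supported at the origin are holonomic. So $\M_\lambda$ is holonomic exactly when $\lambda$ is rational or Diophantine. This answers the second part of \cite[Question 6.3]{Hol}. The first part, and the necessity of this condition, are in \cite{SA}.

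Regular singularities alone do not restore stability under tensor products. An irrational algebraic number $\lambda\in\Q_p$ is Diophantine by Liouville's inequality. With $\mu$ as in Lemma \ref{complement}, the modules $j_*\cL_\lambda$ and $j_*\cL_\mu$ are holonomic, while their tensor product is not.

Our proof of necessity uses test modules on varieties of arbitrarily large dimension, so it leaves open the following variant.

\begin{ques}
Suppose that $\N|_U\otimes\M$ is holonomic for every admissible open $U\subseteq X$ and every holonomic $\M$ on $U$. Is $\N$ quasi-unipotent?
\end{ques}

\end{document}
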